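\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Qp}{\overline{\mathbf{Q}}_p}
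\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathfrak{H}}

\begin{document}

\title[Galois representations from one Hecke orbit]{Galois representations for $\GL_2$ over CM fields from a single Hecke orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mok's theorem, which attaches Galois representations to cohomological cusp forms on $\GL_2$ over a CM field, under a condition on the central character, with local-global compatibility up to semisimplification at every place not dividing $p$. The $p$-adic part of the proof takes place in the space of bounded functions on the prime-to-$p$ Hecke orbit of one ordinary point. We use neither $p$-adic families nor Arthur's classification.
\end{abstract}

\maketitle

\section{Introduction}

Harris, Soudry and Taylor \cite{HST,T2} attached two-dimensional Galois representations to cohomological cusp forms on $\GL_2$ over an imaginary quadratic field with conjugation-invariant central character. Berger and Harcos \cite{BH} determined the Frobenius polynomials outside an explicit finite set of places. Mok \cite{M} extended the construction to CM fields and treated the ramified places. The purpose of this paper is to give a simpler proof of Mok's theorem.

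Let $F$ be a totally real field, $E/F$ a totally imaginary quadratic extension, and $\tau$ its nontrivial automorphism. Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_E)$ which is cohomological, that is, regular algebraic. The hypothesis on its central character $\omega_\pi$ is the following.

\medskip
\noindent(\textbf{Char}) We have $\omega_\pi=\widetilde\omega\circ\Norm_{E/F}$, where $\widetilde\omega$ is an algebraic Hecke character of $F$ and $\widetilde\omega_v(-1)$ is independent of the real place $v$.
\medskip

Fix a prime $p$ and an isomorphism $\iota_p:\Qp\cong\C$. Write $\LL_w$ for the local Langlands correspondence at a place $w$, and $\WD$ for the Weil--Deligne functor.

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{main}
If $\pi$ satisfies \textup{(\textbf{Char})}, there is a continuous irreducible representation $\rho_p:G_E\to\GL_2(\Qp)$ such that
\[
\iota_p\WD(\rho_p|_{G_{E_w}})^{ss}\cong\LL_w(\pi_w\otimes|\det|_w^{-1/2})^{ss}
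\]
for every finite place $w\nmid p$. If moreover $\pi_w$ is not a twist of the Steinberg representation, then
\[
\iota_p\WD(\rho_p|_{G_{E_w}})^{F\text{-}ss}\cong\LL_w(\pi_w\otimes|\det|_w^{-1/2}).
\]
\end{theorem}

\begin{remark}
There is no restriction on $p$, on the weight, or on the ramification of $\pi$ or $E$. Mok also proves a separate theorem on Hodge--Tate and crystalline properties at places above $p$ \cite[Theorem 1.2]{M}. We do not treat that theorem.
\end{remark}

\subsection*{About the proof}

Following \cite{HST}, we lift $\pi$ to a holomorphic cusp form $f$ on $\GSp_4$ over $F$. Its weight is not cohomological, and this is the main difficulty. Mok deforms $f$ in an overconvergent family \cite{MT}. This requires Iwahori level at $p$, which he removes by base change for $\GSp_4$ and a patching lemma. He uses Arthur's classification, together with a case-by-case study of the local $L$-packets and the Saito--Kurokawa packets.

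Theorem \ref{main} is now also a consequence of the work of Harris--Lan--Taylor--Thorne \cite{HLTT} and Varma \cite{V}, which applies to $\GL_n$ and does not need (\textbf{Char}). That route uses toroidal compactifications of Kuga--Sato varieties over the ordinary locus, and their rigid cohomology. Scholze's construction \cite{Sch} uses perfectoid Shimura varieties.

We instead restrict all modular forms to the prime-to-$p$ Hecke orbit of one point with good ordinary reduction. Every form, of any weight and any level at $p$, is $p$-adically bounded on this orbit. Every Hecke operator away from $p$ is a finite sum of translations, so it is a bounded operator for the supremum norm. A lift $h$ of a power of the Hasse invariant is congruent to $1$ on the orbit, so the cohomological forms $fh^{p^m}$ converge uniformly to $f$. The resulting inequality \eqref{key} gives both the Galois representation of $f$ and its compatibility at the ramified places. We need no integral model of a Hilbert--Siegel variety, no integral structure on spaces of cusp forms, and no patching.

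It remains to extract $\rho_p$ from a four-dimensional representation. We obtain it as the space of invariants of the kernel of one Galois representation acting on another. This replaces the case analysis of \cite{BH} and \cite[\S5.2]{M}, and needs no prior knowledge of irreducibility.

Several of the ideas are old. Raising the weight by a congruence goes back to Deligne and Serre \cite{DS}, and Taylor \cite{T1} combined it with pseudocharacters for Siegel forms over $\Q$. Serre \cite{Se} and Howe \cite{Ho} restrict elliptic modular forms to a supersingular Hecke orbit. The use of the Bernstein centre at ramified places is due to Chenevier \cite{Ch}; it appears in \cite{M}, and Varma \cite{V} combines it with congruences. Quadratic twists are used in \cite{HST,T2,BH}. The base change in \S\ref{end} condenses two steps of \cite[\S5.3]{M}, and the irreducibility argument follows \cite{T2}. What we add is the use of the norm on one orbit to handle all levels and all Hecke operators at once, and the extraction argument.

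\subsection*{On the results we quote}

There are three substantial automorphic inputs:
\begin{itemize}
\item the transfer from $\GSp_4$ to $\GL_4$ of Cai, Friedberg and Kaplan (Theorem \ref{cfk}), whose proof does not use the trace formula;
\item the Galois representations of regular, essentially self-dual cusp forms (Theorem \ref{polarized});
\item the theta lift of Harris--Soudry--Taylor, Roberts and Takeda (Theorem \ref{theta}).
\end{itemize}
The first and third replace Arthur's classification in \cite{M}. Some form of the second is used in all the proofs mentioned above. None of them gives a Galois representation in irregular weight, and we use no result proved in \cite{M,MT,HLTT,V,Sch}.

\subsection*{Organization of the paper}

Section 2 recalls the transfer to $\GL_4$, and Section 3 deduces the Galois representations in cohomological weight. Section 4 contains the $p$-adic argument. Section 5 proves Theorem \ref{main}.

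\subsection*{Notation}

We identify $\Qp$ with $\C$ through $\iota_p$ and drop $\iota_p$ from the notation. The ring of integers of $\Qp$ is $\OO$, and $|\cdot|_p$ is its absolute value, with $|p|_p=p^{-1}$. At a finite place $v$, the residue field has $q_v$ elements, and geometric Frobenius corresponds to a uniformizer $\varpi_v$. This defines the valuation of an element of the Weil group.

A \emph{Frobenius element} is any element of valuation one in a conjugate of a local Weil group. By Chebotarev's theorem, the Frobenius elements at a set of places of density one are dense in the absolute Galois group.

If $R$ is a $p$-adic Galois representation and $v\nmid p$, then $R$ and $\WD(R|_{G_{F_v}})^{ss}$ have the same trace on $W_{F_v}$. Compatibility up to semisimplification is therefore an equality of traces on $W_{F_v}$.

Finally, $G=\GSp_{4/F}$, with similitude character $\nu$, and $\A^\infty$ is the ring of finite adeles of $F$.

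\section{Summary of the transfer from $\GSp_4$ to $\GL_4$}

\subsection{Local parameters and the global transfer}

We identify $G$ with $\GSpin_5$, with dual group $\GSp_4(\C)\subset\GL_4(\C)$. Its Levi subgroups are products of general linear groups with one group $\GSpin_{2m+1}$, where $0\le m\le2$. We also write $\nu$ for the spinor norm of these groups.

Let $v$ be finite, and let $\Pi$ be an irreducible smooth representation of $\GSpin_{2m+1}(F_v)$ with $m\geq1$. In \cite{CFK1}, $\gamma$-factors are defined for the twists of $\Pi$ by generic representations of general linear groups. By \cite{CFK2}, they are the Rankin--Selberg factors of an irreducible representation of $\GL_{2m}(F_v)$, called a \emph{coarse transfer} of $\Pi$, and they determine its supercuspidal support. The semisimple part of its Langlands parameter therefore depends only on $\Pi$. We denote this representation of $W_{F_v}$ by $\phi(\Pi)$. For $m=0$ we put $\phi(\Pi)=0$.

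\begin{theorem}[Cai--Friedberg--Kaplan]\label{cfk}
\begin{enumerate}
\item If $\Pi$ is unramified, then $\phi(\Pi)$ is given by its Satake parameter. In general $\phi(\Pi\otimes|\nu|^s)=\phi(\Pi)\otimes|\cdot|^s$. If $\Pi$ is a quotient of the normalized parabolic induction of $\mu_1\otimes\dots\otimes\mu_r\otimes\Pi_0$, and $\Pi_0$ has central character $\chi$, then
\begin{equation}\label{mult}
\phi(\Pi)=\phi(\Pi_0)\oplus\bigoplus_i\big(\LL_v(\mu_i)\oplus\LL_v(\mu_i^\vee\otimes\chi)\big)^{ss}.
\end{equation}
\item For every cuspidal automorphic representation $\Pi$ of $G(\A_F)$ there is an automorphic representation $\widetilde\Pi$ of $\GL_4(\A_F)$ with $\LL_v(\widetilde\Pi_v)^{ss}=\phi(\Pi_v)$ at every finite place. At each infinite place, the infinitesimal character of $\widetilde\Pi_v$ is the image of that of $\Pi_v$.
\end{enumerate}
\end{theorem}

Part (1) restates the unramified, twisting and multiplicativity properties of the $\gamma$-factors \cite[Theorem 4.2]{CFK1}. Part (2) is the main theorem of \cite{CFK2}, together with the result of that paper that a weak transfer is a coarse transfer at every place.

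\subsection{The Bernstein centre}

\begin{lemma}\label{centre}
Let $\sigma\in W_{F_v}$, and let $K_v\subset G(F_v)$ be compact open. There is an element $Z_\sigma$ of the Hecke algebra of $K_v$ which acts on $\Pi^{K_v}$ by the scalar $\tr\phi(\Pi)(\sigma)$, for every irreducible smooth $\Pi$.
\end{lemma}

\begin{proof}
To a supercuspidal representation of a standard Levi subgroup, attach the trace of $\sigma$ on the right side of \eqref{mult}. By the twisting property, this is a regular function on each family of unramified twists. It is invariant under conjugation, because for a generic twist two conjugate data induce the same irreducible representation. So it is a regular function on the variety of supercuspidal supports.

Every irreducible $\Pi$ is a quotient of an induction from its supercuspidal support, so the value there is $\tr\phi(\Pi)(\sigma)$. By \cite{B}, the function is an element of the Bernstein centre. Multiply it by the idempotent of $K_v$.
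\end{proof}

If $K_v=G(\OO_{F_v})$ and $\sigma$ is a Frobenius element, the Satake isomorphism gives
\begin{equation}\label{satake}
Z_\sigma=t_v:=q_v^{-3/2}\,[K_v\diag(\varpi_v,\varpi_v,1,1)K_v].
\end{equation}

\section{Galois representations for cusp forms on $\GSp_4$ of cohomological weight}

\subsection{Holomorphic forms}

Let $\Sigma$ be the set of real places of $F$, let $d=|\Sigma|$, and let $\HH$ be the product over $\Sigma$ of Siegel upper half spaces of degree two. The group $G(F)^+$ of elements with totally positive similitude acts on $\HH$. Writing $\gamma$ in $2\times2$ blocks, put
\[
J(\gamma,z)=\gamma_{21}z+\gamma_{22}\in\GL_2(\C)^\Sigma .
\]
A \emph{weight} $\kappa=((k_{1,v},k_{2,v})_v;c)$ consists of integers $k_{1,v}\ge k_{2,v}$ and an integer $c$. Let $(\varrho_\kappa,U_\kappa)$ be the representation $\bigotimes_v\Sym^{k_{1,v}-k_{2,v}}\otimes\det^{k_{2,v}}$ of $\GL_2(\C)^\Sigma$, and put
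\[
j_\kappa(\gamma,z)=\varrho_\kappa(J(\gamma,z))\prod_{v\in\Sigma}\nu(\gamma_v)^{-(k_{1,v}+k_{2,v}+c)/2}.
\]
For $\varphi:\HH\to U_\kappa$ we write $(\varphi|\gamma)(z)=j_\kappa(\gamma,z)^{-1}\varphi(\gamma z)$.

For a compact open $K\subset G(\A^\infty)$, let $M_\kappa(K)$ be the space of functions $f:\HH\times G(\A^\infty)/K\to U_\kappa$, holomorphic on $\HH$, such that
\[
f(\gamma z,\gamma g)=j_\kappa(\gamma,z)f(z,g)\qquad(\gamma\in G(F)^+).
\]
Let $S_\kappa(K)$ be the subspace of cusp forms. These are the forms whose Fourier coefficients, for every $g$, are supported on totally positive definite matrices. By Koecher's principle, the product of a cusp form and a scalar-valued form is a cusp form.

We recall the usual dictionary (see \cite{AS} for $F=\Q$). As a Hecke module, $S_\kappa(K)$ is a finite direct sum of spaces $(\Pi^\infty)^K$. The cuspidal representations $\Pi$ which occur, as $K$ varies, are those for which each $\Pi_v$, $v\in\Sigma$, has a lowest weight vector of weight $(k_{1,v},k_{2,v})$ and has central character $a\mapsto a^c$ on $\R_{>0}$. We call them \emph{holomorphic of weight $\kappa$}. The image in $\GL_4$ of the infinitesimal character of such a $\Pi_v$ is
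\begin{equation}\label{inf}
\big\{\tfrac12\big(c\pm(k_{1,v}-1)\pm(k_{2,v}-2)\big)\big\}.
\end{equation}
We call $\kappa$ \emph{integral} if $k_{1,v}+k_{2,v}+c$ is odd for all $v$. The numbers \eqref{inf} are then integers, and they are distinct if $k_{2,v}\ge3$.

\subsection{The Galois representations}

The next theorem is due to many authors. It is \cite[Theorem 2.1.1]{BLGGT}, up to a twist by $|\det|^{(n-1)/2}$.

\begin{theorem}\label{polarized}
Let $\mu$ be a cuspidal automorphic representation of $\GL_n(\A_F)$ whose infinitesimal character at each real place consists of $n$ distinct integers. Suppose that $\mu\cong\mu^\vee\otimes\chi$, with $\chi_v(-1)$ independent of $v\in\Sigma$. Then there is a continuous semisimple representation $r(\mu):G_F\to\GL_n(\Qp)$, unramified almost everywhere, with
\[
\WD(r(\mu)|_{G_{F_v}})^{ss}\cong\LL_v(\mu_v)^{ss}\qquad\text{for all }v\nmid p.
\]
\end{theorem}

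For $n\le2$ the second hypothesis follows from the first. In these cases $\mu$ is an algebraic Hecke character, or comes from a Hilbert modular form whose weights are at least two and of equal parity.

\begin{proposition}\label{regular}
Let $\Pi$ be holomorphic of integral weight $\kappa$, with all $k_{2,v}\ge3$. There is a continuous representation $R_\Pi:G_F\to\GL_4(\Qp)$ such that $\tr R_\Pi(\sigma)=\tr\phi(\Pi_v)(\sigma)$ for all $v\nmid p$ and all $\sigma\in W_{F_v}$.
\end{proposition}

\begin{proof}
By \cite{L}, the transfer $\widetilde\Pi$ is a constituent of a representation induced from cuspidal representations $\mu_i$ of groups $\GL_{n_i}$, with $\sum n_i=4$. By \eqref{inf}, each $\mu_i$ satisfies the first hypothesis of Theorem \ref{polarized}.

Let $\chi$ be the central character of $\Pi$. Then $\chi_v(-1)=(-1)^{c+1}$ for all $v\in\Sigma$. The Satake parameters of $\Pi$ are symplectic with similitude $\chi$, so by \cite{JS} the map $\mu\mapsto\mu^\vee\otimes\chi$ permutes the $\mu_i$. At most one $n_i$ exceeds $2$, and the corresponding $\mu_i$ is therefore fixed. So Theorem \ref{polarized} applies to every $\mu_i$. Take $R_\Pi=\bigoplus_i r(\mu_i)$. At every $v\nmid p$, its semisimplified parameter is $\bigoplus_i\LL_v(\mu_{i,v})^{ss}=\LL_v(\widetilde\Pi_v)^{ss}=\phi(\Pi_v)$.
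\end{proof}

\section{Holomorphic limits of discrete series}

\subsection{Values on an ordinary Hecke orbit}

Let $\mathfrak d$ be the different of $F$. The lattice of row vectors $\Lambda=\OO_F^2\oplus(\mathfrak d^{-1})^2\subset F^4$ is self-dual for the trace of the standard alternating form. Let $\Gamma(N)\subset\Sp_4(F)$ be its principal congruence subgroup of level $N$. Let $B\subset G(\A^\infty)$ be the stabilizer of $\Lambda\otimes\Z_p$, which is an open subgroup containing $G(\A^{p,\infty})$. Put
\[
\Delta=G(F)^+\cap B .
\]
For $\gamma\in\Delta$, the similitude $\nu(\gamma)$ is a unit at all places above $p$.

A point $z\in\HH$ defines the principally polarized abelian variety
\[
A_z=(\C^2)^\Sigma\big/\{xz+y:(x,y)\in\Lambda\}
\]
of dimension $2d$. It has an action of $\OO_F$ and a level structure of every level. The coordinates on $(\C^2)^\Sigma$ give a basis $e_z$ of its invariant differentials. For $\gamma\in G(F)^+$, right multiplication by $J(\gamma,z)$ is a quasi-isogeny
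\begin{equation}\label{isog}
\psi_\gamma:A_{\gamma z}\to A_z,\qquad \psi_\gamma^*e_z=e_{\gamma z}J(\gamma,z).
\end{equation}
It acts on rational homology by $\gamma$, so it is prime to $p$ when $\gamma\in\Delta$.

Call $z$ \emph{ordinary} if $A_z$, viewed over $\Qp$, has good ordinary reduction. Ordinary points are dense in $\HH$. Indeed, let $t$ be a point of the upper half plane generating an imaginary quadratic field in which $p$ splits. For $z$ in the dense orbit $\Sp_4(F)\cdot t1_2$, the variety $A_z$ is isogenous to a power of the ordinary elliptic curve $\C/(\Z t+\Z)$.

Fix $N_0\ge3$ prime to $p$. Let $\mathcal A$ be the moduli scheme over $\OO$ of principally polarized abelian schemes of dimension $2d$ with level $N_0$ structure. Let $\mathcal Y\to\mathcal A$ be the scheme of bases of the invariant differentials. We use three standard facts.
\begin{enumerate}
\item[(a)] The schemes $\mathcal A$ and $\mathcal Y$ are of finite type over $\OO$.
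\item[(b)] For $N_0\mid N$, the quotient $\Gamma(N)\backslash\HH$ is a component of the complex moduli variety for the additional $\OO_F$-action and level $N$ structure, and is finite over $\mathcal A_\C$ \cite[\S5]{K}. Holomorphic modular forms on it are algebraic, by Koecher's principle.
\item[(c)] For some $k_0>0$ divisible by $p-1$, the power of the Hasse invariant of weight $k_0$ lifts to a section $\widetilde h$ over $\mathcal A$ of the $k_0$-th power of the Hodge line bundle. This follows from the ampleness of that bundle on the minimal compactification \cite[Chapter V]{FC}.
\end{enumerate}

\begin{lemma}\label{classical}
Let $z_0\in\HH$ be ordinary.
\begin{enumerate}
\item If $\varphi:\HH\to U_\kappa$ is holomorphic and invariant under some $\Gamma(N)$, then $\{(\varphi|\gamma)(z_0):\gamma\in\Delta\}$ is $p$-adically bounded.
\item There is a holomorphic $h_0$ of weight $((k_0,k_0)_v;0)$, invariant under $\Gamma(N_0)$, with $(h_0|\gamma)(z_0)\in1+p\OO$ for all $\gamma\in\Delta$.
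\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b_0\in\GL_{2d}(\Qp)$ such that $e_{z_0}b_0$ is a basis of the differentials of the abelian scheme over $\OO$ extending $A_{z_0}$. For $\gamma\in\Delta$, the variety $A_{\gamma z_0}$ also has good reduction, and $\psi_\gamma$ induces an isomorphism on integral differentials. Hence, by \eqref{isog},
\[
y_\gamma=\big(A_{\gamma z_0},\ e_{\gamma z_0}J(\gamma,z_0)b_0\big)\in\mathcal Y(\OO).
\]
Here and below we suppress the polarization and level structure.

(1) We may assume $N_0\mid N$. Let
\[
Y=\Gamma(N)\backslash\big(\HH\times\GL_2(\C)^\Sigma\big),\qquad\gamma(z,b)=(\gamma z,J(\gamma,z)b).
\]
This is the variety over $\Gamma(N)\backslash\HH$ of bases of differentials adapted to the action of $\OO_F$. It is closed in the variety of all bases. So by (b), the map $Y\to\mathcal Y_\C$ given by $(z,b)\mapsto(A_z,e_zbb_0)$ is finite, and $\widetilde\varphi(z,b)=\varrho_\kappa(b)^{-1}\varphi(z)$ is a regular function on $Y$.

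Cover $\mathcal Y$ by finitely many affine open sets $\Spec D_i$. Over $\Spec D_i[1/p]$, each coordinate of $\widetilde\varphi$ satisfies a monic polynomial with coefficients in $D_i[1/p]$. These coefficients are bounded on the $\OO$-points of $\Spec D_i$, and hence so are the roots. Since $\OO$ is local, every point of $\mathcal Y(\OO)$ lies in some $\Spec D_i$. Thus $\widetilde\varphi$ is bounded on the preimage of $\mathcal Y(\OO)$.

The point $(\gamma z_0,J(\gamma,z_0))$ lies above $y_\gamma$. The value of $\widetilde\varphi$ there differs from $(\varphi|\gamma)(z_0)$ by a product of half-integral powers of conjugates of $\nu(\gamma)$, which is a unit of $\OO$. This proves (1).

(2) View $\widetilde h$ as a function on $\mathcal Y$. Prime-to-$p$ quasi-isogenies commute with Verschiebung, so they preserve the Hasse invariant. Therefore $\widetilde h(y_\gamma)\equiv\widetilde h(y_1)\pmod p$. Moreover $\widetilde h(y_1)$ is a unit, because $z_0$ is ordinary. Put $h_0(z)=\widetilde h(A_z,e_zb_0)/\widetilde h(y_1)$. This is holomorphic and invariant under $\Gamma(N_0)$, and
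\[
(h_0|\gamma)(z_0)=\Norm_{F/\Q}(\nu(\gamma))^{k_0}\;\widetilde h(y_\gamma)/\widetilde h(y_1).
\]
The right side lies in $1+p\OO$, since $p-1$ divides $k_0$.
\end{proof}

\begin{proposition}\label{orbit}
Let $z_0$ be ordinary, and let $K\subset B$ be compact open.
\begin{enumerate}
\item For every $f\in M_\kappa(K)$, the function $g\mapsto f(z_0,g)$ is $p$-adically bounded on $B$.
\item For some $k>0$ there is a form $h$ of level $K$ and weight $((k,k)_v;0)$ with $h(z_0,g)\in1+p\OO$ for all $g\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By weak approximation, $G(\A^\infty)=G(F)^+B$. So the finite set $G(F)^+\backslash G(\A^\infty)/K$ has representatives $g_i\in B$. To give a form $f$ of level $K$ is to give holomorphic functions $f_i=f(\cdot,g_i)$ invariant under the groups $\Gamma_i=G(F)^+\cap g_iKg_i^{-1}\subset\Delta$. For $g\in B$, choose $\gamma\in G(F)^+$ and $i$ with $\gamma g\in g_iK$. Then $\gamma\in\Delta$ and
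\begin{equation}\label{transport}
f(z_0,g)=(f_i|\gamma)(z_0).
\end{equation}
So (1) follows from Lemma \ref{classical}(1).

For (2), note that $h_0$ is fixed by $\Gamma(N_0)$ and by the centre of $G(F)$. Its stabilizer $\Gamma_i'$ in $\Gamma_i$ has finite index, because the square of a finite index subgroup of $\OO_F^\times$ again has finite index. The product $\prod_{\delta\in\Gamma_i'\backslash\Gamma_i}h_0|\delta$ is invariant under $\Gamma_i$. Raise these products to positive powers so that they have the same weight. They then define a form $h$ of level $K$. By \eqref{transport}, each $h(z_0,g)$ with $g\in B$ is a product of numbers $(h_0|\gamma)(z_0)$ with $\gamma\in\Delta$.
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{limit}
Let $\Pi$ be holomorphic of integral weight $\kappa$, with all $k_{2,v}\ge2$. Suppose that the traces of its Satake parameters at almost all places lie in a fixed number field. Then there is a continuous semisimple representation $R:G_F\to\GL_4(\Qp)$ such that $\tr R(\sigma)=\tr\phi(\Pi_v)(\sigma)$ for all $v\nmid p$ and all $\sigma\in W_{F_v}$.
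\end{theorem}

\begin{proof}
Choose $K=\prod K_v\subset B$ and a nonzero $f\in S_\kappa(K)$ belonging to $\Pi$. Since $G(\A^\infty)=G(F)^+B$ and ordinary points are dense, there is an ordinary $z_0$ such that $f(z_0,\cdot)$ is not zero on $B$. Let $h$ and $k$ be as in Proposition \ref{orbit}. For $m\ge1$, put
\[
\kappa_m=((k_{1,v}+kp^m,\,k_{2,v}+kp^m)_v;c),\qquad S_m=S_{\kappa_m}(K).
\]
Then $fh^{p^m}\in S_m$, and Proposition \ref{regular} applies in weight $\kappa_m$.

\emph{Step 1: the basic inequality.} Fix a $p$-adic norm on $U_\kappa=U_{\kappa_m}$. We view forms of weights $\kappa$ and $\kappa_m$ as bounded functions $B/K\to U_\kappa$, by evaluating at $z_0$, and use the supremum norm. Then
\[
0<\|f\|<\infty,\qquad\|f-fh^{p^m}\|\le p^{-m}\|f\|.
\]
An element $T$ of the Hecke algebra of $K$ away from $p$ acts on forms of every weight, and on all functions on $B/K$, by the same finite linear combination of right translations. So it has finite operator norm $\|T\|$ on bounded functions. Suppose that $Tf=\lambda(T)f$ and that $T$ annihilates $S_m$. Then $\lambda(T)f=T(f-fh^{p^m})$ as functions on $B/K$, whence
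\begin{equation}\label{key}
|\lambda(T)|_p\le p^{-m}\|T\|.
\end{equation}

\emph{Step 2: construction of $R$.} Choose a finite set $S$ of places containing those above $p$, and a finite extension $L/\Q_p$, such that for $v\notin S$ we have $K_v=G(\OO_{F_v})$ and $\lambda(t_v)\in L$. Let $\T$ be the $\Z_p$-algebra generated by the $t_v$ for $v\notin S$. By \eqref{satake}, its elements have norm at most $1$. So $\lambda$ is a homomorphism $\T\to\OO_L$.

Let $\Pi_1,\dots,\Pi_s$ be the representations occurring in $S_m$. Let $\T_m\subset\Qp^{\,s}$ be the image of $\T$ under their eigenvalues. Consider the continuous four-dimensional pseudocharacter
\[
\theta_m=(\tr R_{\Pi_i})_i:G_F\to\Qp^{\,s}.
\]
It sends a Frobenius element at $v\notin S$ to the image of $t_v$. Each $R_{\Pi_i}$ is defined over a finite extension of $\Q_p$ and has integral traces. So $\T_m$ is a finitely generated $\Z_p$-module, and is closed. By Chebotarev's theorem, $\theta_m$ takes values in $\T_m$.

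The kernel of $\T\to\T_m$ annihilates $S_m$. By \eqref{key}, $\lambda$ therefore induces a continuous homomorphism $\lambda_m:\T_m\to\OO_L/p^m$. The continuous function $\lambda_m\circ\theta_m$ takes the value $\lambda(t_v)$ on Frobenius elements at $v\notin S$. So these functions are compatible as $m$ varies, and define a continuous function $\theta:G_F\to\OO_L$. The identities defining a four-dimensional pseudocharacter have integer coefficients, so $\theta$ satisfies them. By \cite[Theorem 1]{T1}, we have $\theta=\tr R$ for a continuous semisimple $R:G_F\to\GL_4(\Qp)$.

\emph{Step 3: all places away from $p$.} Fix $v\nmid p$ and $\sigma\in W_{F_v}$. For each $m$, choose $T_m\in\T$ with image $\theta_m(\sigma)$ in $\T_m$. Then $\lambda(T_m)\equiv\tr R(\sigma)\pmod{p^m}$. By Lemma \ref{centre} and Proposition \ref{regular}, both $Z_\sigma$ and $T_m$ act on $(\Pi_i^\infty)^K$ by the scalar $\tr R_{\Pi_i}(\sigma)$. So $Z_\sigma-T_m$ annihilates $S_m$. Applying \eqref{key} to it gives
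\[
\big|\tr\phi(\Pi_v)(\sigma)-\tr R(\sigma)\big|_p\le p^{-m}\max(1,\|Z_\sigma\|).
\]
The operator $Z_\sigma$ does not depend on $m$, so the left side is zero.
\end{proof}

\section{The main theorem}

Let $\pi$ be as in Theorem \ref{main}. Put $\pi'=\pi\otimes|\det|^{-1/2}$, and $r_w=\LL_w(\pi'_w)^{ss}$ for finite $w$. By \cite[Th\'eor\`eme 3.13]{Cl}, the characteristic polynomials of Frobenius on the unramified $r_w$ have coefficients in a fixed number field.

At an infinite place, the parameter of $\pi'$ is $z^a\bar z^{b}\oplus z^{a'}\bar z^{b'}$, with integer exponents and $a\ne a'$. Purity \cite[Lemme 4.9]{Cl} gives $a+b=a'+b'$. Condition (\textbf{Char}) gives $a+a'=b+b'=c$, with $c$ independent of the place. So the parameter at the place above $v\in\Sigma$ is
\begin{equation}\label{arch}
z^{(c+n_v)/2}\bar z^{(c-n_v)/2}\oplus z^{(c-n_v)/2}\bar z^{(c+n_v)/2},\qquad n_v\ge1,\quad n_v\equiv c\pmod 2.
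\end{equation}

We use cyclic base change and automorphic induction \cite{AC}, which are compatible with the local Langlands correspondence at all places \cite[Lemma VII.2.6]{HT}.

\subsection{The lift to $\GSp_4$}

\begin{theorem}[Harris--Soudry--Taylor, Roberts, Takeda]\label{theta}
Suppose that $\pi^\tau\not\cong\pi$. Then there is a cuspidal automorphic representation $\Pi$ of $G(\A_F)$, holomorphic of weight $((n_v+1,2)_v;c)$, whose Satake parameters at almost all places are those of the automorphic induction $\AI_E^F\pi'$.
\end{theorem}

We recall how this statement is assembled from the literature; compare \cite[\S4]{BDPS}. By (\textbf{Char}), after multiplying $\widetilde\omega$ by the quadratic character of $E/F$ if necessary, we have $\widetilde\omega_v(-1)=(-1)^{c+1}=(-1)^{n_v+1}$ for all $v\in\Sigma$. A unitary twist of the pair $(\pi,\widetilde\omega)$ is a cuspidal representation of $\GSO(X)$, where $X$ is a quasi-split quadratic space of dimension four with discriminant field $E$.

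Since $\pi^\tau\not\cong\pi$, any choice of local extensions to $\GO(X)$, almost all spherical, is automorphic \cite[Proposition 5.4]{Ta1}. At each finite place, some extension has nonzero theta lift to $G$ \cite{R}. At each real place, because of the sign of $\widetilde\omega_v$, one extension lifts to the holomorphic limit of discrete series of weight $(n_v+1,2)$; see \cite[Lemma 12]{HST} and \cite[Proposition 6.5]{Ta2}. The global theta lift is then nonzero \cite[Theorem 1.3]{Ta2} and cuspidal \cite[Theorem 1.3]{Ta1}. The unramified correspondence, computed in \cite{HST}, shows that a twist of any of its constituents has the stated Satake parameters. These determine the central character on $\R_{>0}$.

Call a finite place $w$ of $E$ \emph{split} if $w\nmid p$ and $w\ne w^\tau$. The split places have density one. If $v$ lies below a split $w$, we identify $W_{E_w}=W_{F_v}=W_{E_{w^\tau}}$. For $\sigma$ in this group, put
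\[
\alpha(\sigma)=\tr r_w(\sigma),\qquad\beta(\sigma)=\tr r_{w^\tau}(\sigma).
\]

\begin{proposition}\label{four}
There is a continuous semisimple four-dimensional representation $V(\pi)$ of $G_E$, unramified almost everywhere, whose trace on $W_{E_w}$ is $\alpha+\beta$ for every split $w$.
\end{proposition}

\begin{proof}
If $\pi^\tau\cong\pi$, then $\pi'$ is the base change of a cuspidal representation $\mu$ of $\GL_2(\A_F)$. By \eqref{arch}, Theorem \ref{polarized} applies to $\mu$. Take two copies of $r(\mu)|_{G_E}$.

Otherwise $\AI_E^F\pi'$ is cuspidal. Let $\Pi$ be as in Theorem \ref{theta}. By \cite{JS}, its transfer $\widetilde\Pi$ equals $\AI_E^F\pi'$. Theorem \ref{cfk}(2) then gives $\phi(\Pi_v)=r_w\oplus r_{w^\tau}$ below every split $w$. Theorem \ref{limit} applies to $\Pi$, and we take $V(\pi)=R|_{G_E}$.

For almost all $v$, the representation $\widetilde\Pi_v$ is unramified and generic, so no two of its Satake eigenvalues have ratio $q_v$. The monodromy operator of $R$ at such a place vanishes, and $R$ is unramified there.
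\end{proof}

\subsection{Twisting by quadratic characters}

\begin{proposition}\label{two}
There is a continuous semisimple representation $\rho:G_E\to\GL_2(\Qp)$ with $\tr\rho(\sigma)=\alpha(\sigma)$ for every Frobenius element $\sigma$ at every split place.
\end{proposition}

\begin{proof}
Put $V=V(\pi)$, and let $H\subset G_E$ be its kernel. Let $\eta$ be a quadratic character of $G_E$. Then $\pi\otimes\eta$ satisfies the same hypotheses as $\pi$. Put $V_\eta=V(\pi\otimes\eta)\otimes\eta$ and $\delta=\eta\eta^\tau$. On Frobenius elements at split places,
\begin{equation}\label{traces}
\tr V=\alpha+\beta,\qquad\tr V_\eta=\alpha+\delta\beta.
\end{equation}

Suppose that $\delta$ is nontrivial on $H$. By \eqref{traces} and Chebotarev's theorem, the semisimple representations $V$ and $V_\eta$ become isomorphic on $\ker\delta$. So $H$ acts on $V_\eta$ through $\delta$. Since $H$ is normal, we get a decomposition of $G_E$-representations
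\[
V_\eta=V_\eta^+\oplus(V_\eta^-\otimes\delta),
\]
where $H$ acts trivially on $V_\eta^+$ and $V_\eta^-$. Thus $V_\eta^+$ is the space of $H$-invariants of $V_\eta$. The functions $\tr V$ and $\tr V_\eta^++\tr V_\eta^-$ factor through $G_E/H$ and agree on $\ker\delta$. As $\ker\delta$ maps onto $G_E/H$, they are equal. Hence, for a Frobenius element $\sigma$ at a split place,
\begin{equation}\label{plus}
\delta(\sigma)=-1\quad\Longrightarrow\quad\tr V_\eta^+(\sigma)=\tfrac12\big(\tr V(\sigma)+\tr V_\eta(\sigma)\big)=\alpha(\sigma).
\end{equation}

By weak approximation, we may prescribe a quadratic character at finitely many places. Choose a split place $u_0$ at which $V$ is unramified, and choose $\eta_0$ ramified at $u_0$ and trivial at $u_0^\tau$. Then $\delta_0=\eta_0\eta_0^\tau$ is nontrivial on the inertia group at $u_0$, hence on $H$. Define $\rho=V_{\eta_0}^+$.

Now let $\sigma$ be a Frobenius element at a split place $w$. Choose a split place $u\ne w,w^\tau$ at which $V$ and $\delta_0$ are unramified. Choose $\eta$ unramified and nontrivial at $w$, ramified at $u$, and trivial at $w^\tau$ and $u^\tau$. Then $\delta(\sigma)=-1$, and $\delta$ is nontrivial on $H\cap\ker\delta_0$. So $(\delta,\delta_0)$ maps $H$ onto $\{\pm1\}^2$, and the open set where $\delta=\delta_0=-1$ meets every coset of $H$. By \eqref{plus} and Chebotarev's theorem, $\tr V_\eta^+=\tr\rho$ on this set, and therefore on all of $G_E$. Applying \eqref{plus} once more gives $\tr\rho(\sigma)=\alpha(\sigma)$.

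The same statement at $w^\tau$ gives $\tr\rho^\tau(\sigma)=\beta(\sigma)$. So $\tr V=\tr\rho+\tr\rho^\tau$, and $\rho$ has dimension two.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Let $\rho_p=\rho$ be given by Proposition \ref{two}. Fix any finite place $w\nmid p$ of $E$, above a place $v$ of $F$.

\medskip
\emph{Compatibility up to semisimplification.} First let $\sigma\in W_{E_w}$ have valuation $m\ge1$. Let $M$ be the unramified extension of $E_w$ of degree $m$. It is Galois over $F_v$, and $\sigma$ is a Frobenius element of $W_M$. By \cite[Lemma 4.1.2]{CHT}, there is a totally real solvable Galois extension $F'/F$ whose completions above $v$ are isomorphic to $M$. Then $E'=EF'$ is a CM field. It has a place $w'\mid w$ with completion $M$, and $w'$ is split over $F'$.

Consider the base change of $\pi$ to $E'$. If it is cuspidal, it is cohomological and satisfies (\textbf{Char}), and Proposition \ref{two} attaches to it a representation $\rho'$ of $G_{E'}$. If not, then by \eqref{arch} the base change of $\pi'$ is the isobaric sum of two algebraic Hecke characters. In that case let $\rho'$ be the sum of their $p$-adic Galois characters. In both cases $\tr\rho'(\sigma)=\tr r_w(\sigma)$.

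The places of $E'$ of local degree one over $F$ have density one. At each of them not dividing $p$, the representations $\rho'$ and $\rho|_{G_{E'}}$ have the same trace on Frobenius elements. So they have the same trace everywhere, and
\begin{equation}\label{final}
\tr\rho(\sigma)=\tr r_w(\sigma).
\end{equation}

Now let $\sigma\in W_{E_w}$ be arbitrary; we argue as in \cite[Lemma 1]{Sa}. Let $\Phi\in W_{E_w}$ be a Frobenius element. It acts invertibly on $\rho\oplus r_w$. By the Cayley--Hamilton theorem, the identity of this space is a linear combination of powers $\Phi^j$, with all $j$ as large as we please. So \eqref{final} for $\sigma$ follows from \eqref{final} for elements $\sigma\Phi^j$ of positive valuation. Hence $\WD(\rho|_{G_{E_w}})^{ss}\cong r_w$.

\medskip
\emph{Monodromy.} Suppose that $\pi_w$ is not a twist of the Steinberg representation. Being generic, it is then supercuspidal or an irreducible principal series. So $r_w$ is not of the form $\chi\oplus\chi|\cdot|_w$. A two-dimensional Weil--Deligne representation with semisimplification $r_w$ therefore has zero monodromy. Thus $\WD(\rho|_{G_{E_w}})^{F\text{-}ss}$ and $\LL_w(\pi'_w)$ are both isomorphic to $r_w$. In particular, $\rho$ is unramified almost everywhere.

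\medskip
\emph{Irreducibility.} Suppose that the semisimple representation $\rho$ is reducible. Then it is abelian, and its Frobenius polynomials have coefficients in a number field. Such a representation is locally algebraic, by the theorem of Serre, Waldschmidt and Henniart \cite{He}. So its two constituents come from algebraic Hecke characters $\chi_1,\chi_2$ of $E$. The cuspidal representation $\pi'$ then agrees with $\chi_1\boxplus\chi_2$ at almost all places, contradicting \cite{JS}. This completes the proof. \qed

\end{document}
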